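# Infinite products without minor arcs: a necessary and sufficient Tauberian theorem for partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be an infinite product of partition type. Under a weak growth condition on the real axis, we prove that the coefficients of $F$ satisfy the saddle-point formula if and only if $F(r\zeta)=o(F(r))$ for each fixed $\zeta\ne1$ on the unit circle. No monotonicity, bound in a sector, or minor-arc estimate is assumed. For partitions into an arbitrary set $A$ with $\gcd A=1$, the formula holds as soon as $A(x)/\log^2x\to\infty$. When $A(x)/\log^3x\to\infty$ we obtain expansions and criteria for log-concavity and the higher Turán inequalities. The method also characterizes the local limit theorem for unbounded independent summands under a quantitative Lyapunov condition. We show that these growth thresholds are sharp.

## 1. Introduction

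Let $F(q)=\sum b_nq^n$ converge for $|q|<1$, with $b_0=1$ and $b_n\ge0$. For $t>0$ put
$$\Phi(t)=\log F(e^{-t}),\qquad \mu=-\Phi',\qquad \sigma^2=\Phi'',\qquad P_t(n)=\frac{b_ne^{-nt}}{F(e^{-t})}.$$
Then $P_t$ is a probability distribution with mean $\mu$ and variance $\sigma^2$. In all our theorems $\mu(0+)=\infty$, so there is a unique $t_n$ with $\mu(t_n)=n$. The general form of the Hardy–Ramanujan asymptotic is the *saddle-point formula*
$$b_n\sim\frac{F(e^{-t_n})\,e^{nt_n}}{\sqrt{2\pi\Phi''(t_n)}}.\tag{S}$$

A family of distributions $P$ on $\mathbb Z$ satisfies the *local limit theorem* (LLT) if
$$\sup_n\left|\sqrt{2\pi}\,\sigma P(n)-e^{-(n-\mu)^2/2\sigma^2}\right|\to0.$$
The LLT for $P_t$ as $t\to0$ implies (S). The right side of (S) involves $F$ only on the real axis. The problem is to decide what else must be known for (S) to hold.

### Previous results

**Tauberian theorems.** Ingham's theorem [I] requires monotone coefficients and a bound for $F(e^{-z})$ in every sector. Bringmann, Jennings-Shaffer and Mahlburg [BJM] point out that the sector bound is often omitted in applications. Using an example of Avakumović and Karamata, they show that it cannot be omitted for general power series.

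**Euler products** $\prod(1-q^a)^{-w_a}$. Meinardus [M] assumes a meromorphic continuation of $\sum w_aa^{-s}$ and a uniform minor-arc bound. The latter was weakened in [GSE], and was replaced by arithmetic conditions in [DT] and [BBBF].

The most general result of this type known to us is due to Onggarbay and Yeliussizov [OY]. It assumes continuation beyond $\operatorname{Re}s=0$, a dominant pole $\alpha>0$, and $\inf_p\sum_{p\nmid a}w_a>\alpha/2$. For sets of parts, Richmond [R] needs only a gcd condition as arithmetic hypothesis, but he imposes further conditions on the growth of the set.

Granovsky [Gr] states, for products of Meinardus type, that $\sum_{a\le x,\,d\nmid a}w_a\gg_d\log x$ for all $d\ge2$ is necessary for (S). Theorem 4, applied to $\{1\}\cup2\mathbb N$, shows that it is not.

**Distinct parts** $a_1<a_2<\cdots$. Roth and Szekeres [RS] assume that $\log a_k/\log k$ converges and that
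$$\frac1{\log k}\ \inf_{1/(2a_k)<\beta\le1/2}\ \sum_{i\le k}\|a_i\beta\|^2\to\infty.$$
Here $\|\cdot\|$ is the distance to the nearest integer. Assuming only pointwise divergence of $\sum\|a_i\beta\|^2$ and a growth condition, Cassels [C] proved that every large integer has at least one representation.

**Inequalities.** Bateman and Erdős [BE] determined the sets $A$ for which the $k$-th difference of $p_A(n)$ is eventually positive. Eventual log-concavity is known for $p(n)$ [N, DP], and it is characterized for finite $A$ [Ga]. The general results on Jensen polynomials [GORZ, BBR] start from an asymptotic expansion of the sequence.

**Local limit theorems.** Prokhorov's criterion covers uniformly bounded independent summands, and Rozanov's extension requires a tightness condition. The survey [SW] describes the general question as having no satisfactory solution.

### New results

We consider products
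$$F(q)=\exp\Big(\sum_{k\ge1}\ell_kq^k\Big)\prod_{k\ge1}(1+q^k)^{v_k},\qquad \ell_k\ge0,\quad v_k\in\mathbb Z_{\ge0},\tag{1.1}$$
where $\sum(\ell_k+v_k)q^k$ converges for $|q|<1$. These include all convergent Euler products with $w_a\ge0$. Put
$$S_j(t)=\sum_k k^j(\ell_k+v_k)e^{-kt}.$$

**Theorem 1.** *Let $F$ be as in (1.1). Suppose that, as $t\to0$,*
$$S_2\to\infty,\qquad S_3/S_2^{3/2}=o\big((\log\log S_2)^{-1/2}\big).\tag{K}$$
*Then the following are equivalent.*

- (a) *Formula (S) holds.*
- (b) *$P_t$ satisfies the LLT.*
- (c) *$b_n>0$ for large $n$, and $b_{n+1}/b_n\to1$.*
- (d) *$F(r\zeta)/F(r)\to0$ as $r\uparrow1$, for each fixed $\zeta\ne1$ with $|\zeta|=1$.*

Condition (d) requires no rate and no uniformity in $\zeta$.

**Corollary 2 (Ingham's theorem on the real axis).** *Let $F$ be as in (1.1), and suppose $F(e^{-t})\sim\lambda(\log\frac1t)^\alpha t^\beta e^{\gamma/t}$ as $t\downarrow0$, with $\lambda,\gamma>0$. Then*
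$$b_n\sim\frac{\lambda\gamma^{\beta/2+1/4}(\log n)^\alpha}{2^{\alpha+1}\sqrt\pi\,n^{\beta/2+3/4}}\,e^{2\sqrt{\gamma n}}$$
*if and only if (d) holds. In particular, this formula holds if $b_n$ is eventually non-decreasing.*

So the version of Ingham's theorem refuted in [BJM] is true for every product (1.1).

For a set $A\subset\mathbb N$, let $A(x)$ be the number of its elements up to $x$.

**Corollary 3 (distinct parts).** *Suppose $\sum_{a\in A,\,a\le x}a^2\gg x^2\log^3x$. Then (S) holds for $\prod_{a\in A}(1+q^a)$ if and only if, for each $\beta\in\mathbb R\setminus\mathbb Z$,*
$$\sum_{a\in A}\|a\beta\|^2=\infty\qquad\text{or}\qquad\|a\beta\|=\tfrac12\ \text{ for some }a\in A.$$
*In particular, (S) holds whenever $A(x)\gg x^{2/3}\log x$ and no prime divides all but finitely many elements of $A$.*

The first Roth–Szekeres condition implies the growth hypothesis here. Their second condition is replaced by one that is necessary and sufficient.

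For Euler products we can do without (K).

**Theorem 4 (arbitrary parts).** *Let $F=\prod(1-q^a)^{-w_a}$ with real $w_a\ge0$. Suppose that $A(x):=\sum_{a\le x}w_a\to\infty$ and*
$$\frac{A\big(x/(2\log A(x))\big)}{(\log A(x))^2}\to\infty.\tag{H}$$
*Then (S) and the LLT hold if and only if $\gcd\{a:w_a>0\}=1$.*

Condition (H) holds in each of the following cases.

- $A(x)\le x^{O(1)}$ and $A(x)/\log^2x\to\infty$. Here the numerator is at least $A(\sqrt x)$.
- $A(2x)\ll A(x)$. Here the numerator is $\gg A(x)(\log A(x))^{-O(1)}$.

In particular, **(S) holds for the partition function $p_A(n)$ of every set $A$ with $\gcd A=1$ and $A(x)/\log^2x\to\infty$.** Theorem 4 contains the saddle-point formulas for Euler products in [M, GSE, DT, BBBF, OY]. It also covers the weights that count ordered factorizations, which [OY] gives as a case beyond its method.

**Theorem 5 (expansions and log-concavity).** *Let $A$ be a multiset of positive integers with $\gcd A=1$, $A(x)\le x^{O(1)}$ and $A(x)/\log^3x\to\infty$. Put*
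$$m=\min_{p\text{ prime}}\#\{a\in A:p\nmid a\}\in\mathbb N\cup\{\infty\}.$$
*Write $t=t_n$, $\sigma=\sigma(t)$ and $\eta=\log(1/t)/(t\sigma)$, and read $t^\infty$ as $0$. Then $\eta\to0$, and the following hold.*

(i) *For each fixed $N\ge1$,*
$$p_A(n)=\frac{F(e^{-t})e^{nt}}{\sqrt{2\pi}\,\sigma}\Big(\sum_{k<N}E_k+O(\eta^N+t^m)\Big).$$
*Here $E_k$ is the coefficient of $y^k$ in the formal series $\mathbb E\exp\big(\sum_{j\ge3}\frac{S_j}{j!\,\sigma^j}(iG)^jy^{j-2}\big)$, with $G$ standard normal.*

(ii) *If $t^m\sigma^d\to0$, then the Jensen polynomial $\sum_j\binom djp_A(n+j)x^j$ has $d$ distinct real roots for all large $n$. For a set $A$, this applies if $m>3d/2$. It also applies if $m=3d/2$ and $A$ has density zero.*

(iii) *If $m\le2$, then $p_A$ is not eventually log-concave.*

The case $d=2$ is log-concavity. Thus, for a set satisfying these hypotheses, $p_A$ is eventually log-concave if $m\ge4$. If the set has density zero, then $p_A$ is eventually log-concave if and only if $m\ge3$. This is exactly the Bateman–Erdős condition for eventual convexity.

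**Theorem 6 (independent summands).** *Let $\xi_1,\xi_2,\dots$ be independent and integer-valued. Suppose that $\sigma_n^2=\sum_{j\le n}\operatorname{Var}\xi_j\to\infty$ and*
$$L_n:=\sigma_n^{-3}\sum_{j\le n}\mathbb E|\xi_j-\mathbb E\xi_j|^3=o\big((\log\log\sigma_n)^{-1/2}\big).$$
*Then the sums $\xi_1+\dots+\xi_n$ satisfy the LLT if and only if their characteristic functions tend to $0$ at each fixed $\theta\notin2\pi\mathbb Z$.*

The hypothesis on $L_n$ follows from Kolmogorov's condition $|\xi_n|\le o(\sigma_n/\sqrt{\log\log\sigma_n})$ for the law of the iterated logarithm.

**Theorem 7 (sharpness).**

(i) *Theorems 1 and 6 become false if $o$ is replaced by $O$. Moreover, if all $v_k=0$ and $S_2\to\infty$, then the LLT forces $S_3=o(S_2^{3/2})$.*

(ii) *For every $C$ there is a set $A$ with $m=\infty$ and $A(x)\ge C\log^2x$ for large $x$, for which (S) fails.*

(iii) *There is a set $A$ with $m=\infty$ and $A(x)\gg\log^3x$ for which $p_A$ is not eventually log-concave.*

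Theorems 1 and 4 concern the leading term. Several of the works cited above also obtain error terms under their stronger hypotheses.

**Method.** The usual approach bounds the minor-arc integral by the supremum of the integrand, which must then be $o(1/\sigma)$. We prove instead, with no arithmetic hypothesis, that every positive power of $|F(re^{i\theta})|/F(r)$ has integral $O(1/\sigma)$. After that, a supremum of size $o(1)$ is enough, and Dini's theorem supplies it.

The probabilistic formulation goes back to Khinchin; see also [Hay, BD]. The use of (2.1) follows Halász [Hal]. Proposition 2.2 was suggested by the dyadic $\log\log$ condition in [C]. The Hermite limit in §5 is the mechanism of [GORZ], and the necessity statement in Theorem 7(i) is in the spirit of [BKR].

## 2. The concentration estimate

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, and let $|\theta|$ be the distance from $\theta$ to $0$ in $\mathbb T$. For a non-negative measure $\nu$ on $\mathbb N$ with finite third moment, put
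$$S_j(\nu)=\sum k^j\nu(k),\qquad \psi(\theta)=\sum\nu(k)(1-\cos k\theta)=\tfrac12\sum\nu(k)|1-e^{ik\theta}|^2.$$
The triangle inequality and Taylor's formula give
$$\psi(\theta\pm\theta')\le2\psi(\theta)+2\psi(\theta'),\tag{2.1}$$
$$\tfrac12S_2|\theta|^2-\tfrac16S_3|\theta|^3\le\psi(\theta)\le\tfrac12S_2|\theta|^2.\tag{2.2}$$

**Lemma 2.1.** *Let $c>0$, and let $E\subset\mathbb T$ be covered by closed arcs $I$ of length at most $h\le\pi$. Then*
$$\int_Ee^{-2c\psi}\le\Big(\sum_I\max_Ie^{-c\psi}\Big)\int_{-h}^he^{-c\psi/4}.$$

*Proof.* Let $\theta_0$ minimize $\psi$ on $I$. By (2.1), $\psi(\theta-\theta_0)\le4\psi(\theta)$ for $\theta\in I$. Hence $\int_Ie^{-c\psi}\le\int_{-h}^he^{-c\psi/4}$. Multiply by $\max_Ie^{-c\psi}$ and sum over $I$. ∎

A *chain* is a family of measures $(\nu_s)_{s\ge s_0}$ such that each $\nu_s(k)$ is non-decreasing in $s$, and
$$S_2(\nu_s)=s^2,\qquad \rho(s):=S_3(\nu_s)/s^3\to0\quad(s\to\infty).$$
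Write $\psi_s$ for the function attached to $\nu_s$. We call the chain *diffuse* if $\int_{\mathbb T}e^{-c\psi_s}\ll_c1/s$ for every $c>0$.

**Proposition 2.2.** *A chain with $\rho(s)=o((\log\log s)^{-1/2})$ is diffuse.*

*Proof.* Fix $c>0$. Put $K=\sqrt{32/c}$, $h_j=2^{-j}$ and $s_j=K2^j\sqrt{\log j}$. Throughout, $j$ is large.

For $s\in[s_j,s_{j+1}]$ we have $\log\log s\sim\log j$, so $\rho(s)sh_j\to0$. By (2.2),
$$\psi_s(\theta)\ge\tfrac38s^2\theta^2\qquad(s_j\le s\le s_{j+1},\ |\theta|\le4h_j).\tag{2.3}$$

The increment $\delta_j=\psi_{s_j}-\psi_{s_{j-1}}$ is attached to a non-negative measure, so it satisfies (2.1). Since $s_{j-1}\le s_j/2$, (2.2) and (2.3) give $\delta_j(\theta)\ge s_j^2\theta^2/4$ for $|\theta|\le4h_j$. Therefore
$$h_j\le|\theta-\theta'|\le4h_j\quad\Longrightarrow\quad\max\{\delta_j(\theta),\delta_j(\theta')\}\ge\frac{s_j^2h_j^2}{16}=\frac{2\log j}{c}.\tag{2.4}$$

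Call a set *$h$-separated* if distinct points of it have distance at least $h$. Define
$$W_j=\sup\Big\{\sum_{\theta\in\Theta}e^{-c\psi_{s_j}(\theta)}:\ \Theta\subset\mathbb T\text{ is $h_j$-separated}\Big\}<\infty.$$
We claim that
$$W_j\le(1+2j^{-2})W_{j-1}.\tag{2.5}$$

Split an $h_j$-separated set $\Theta$ into clusters as follows. Among the remaining points, choose a centre $\theta^*$ that minimizes $\psi_{s_{j-1}}$. Its cluster consists of all remaining points at distance less than $2h_j$ from $\theta^*$. Remove this cluster and repeat.

The centres are $h_{j-1}$-separated. Each cluster has at most three points, and their mutual distances lie in $[h_j,4h_j]$. By (2.4), all but at most one of them satisfy $e^{-c\delta_j}\le j^{-2}$. So the cluster contributes at most $(1+2j^{-2})e^{-c\psi_{s_{j-1}}(\theta^*)}$ to the sum. Summing over the centres proves (2.5). It follows that $W_j$ is bounded.

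Now let $s\in[s_j,s_{j+1}]$. Divide $\mathbb T$ into an even number of equal arcs, of length between $h_j$ and $2h_j$. Points chosen from alternate arcs are $h_j$-separated, and $\psi_s\ge\psi_{s_j}$. Hence $\sum_I\max_Ie^{-c\psi_s}\le2W_j$. Lemma 2.1 and (2.3) give
$$\int_{\mathbb T}e^{-2c\psi_s}\le2W_j\int_{\mathbb R}e^{-3cs^2\theta^2/32}\,d\theta\ll_c\frac1s.\qquad∎$$

**Proposition 2.3.** *Consider a family of distributions on $\mathbb Z$, indexed by a real or integer parameter. Suppose that $\sigma\to\infty$ and that the standardized distributions converge to the standard normal law. Suppose also that the characteristic functions $\phi$ satisfy:*

1. *$|\phi|\le e^{-\psi_s/4}$ for a fixed diffuse chain and some $s\ge\sigma$ depending on the parameter;*
2. *$|\phi(\theta)|$ decreases to $0$ along the family, for each $\theta\ne0$ in $\mathbb T$.*

*Then the LLT holds.*

*Proof.* Fix $R\ge1$. Choose $\varepsilon>0$ such that $R/\varepsilon\ge s_0$ and $\rho(s')\le1/R$ for all $s'\ge R/\varepsilon$.

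If $R/\sigma\le|\theta|\le\varepsilon$, then $s'=R/|\theta|$ is at most $s$. By (2.2),
$$\psi_s(\theta)\ge\psi_{s'}(\theta)\ge R^2/2-\rho(s')R^3/6\ge R^2/3.$$
On $|\theta|\ge\varepsilon$, Dini's theorem gives $|\phi|\to0$ uniformly. So eventually $|\phi|\le e^{-R^2/12}$ on all of $|\theta|\ge R/\sigma$. Then
$$\sigma\int_{|\theta|\ge R/\sigma}|\phi|\le e^{-R^2/24}\,s\int_{\mathbb T}e^{-\psi_s/8}\le Ce^{-R^2/24},$$
with $C$ independent of $R$.

By Fourier inversion, the supremum in the LLT is at most
$$\int_{-R}^R\big|\phi(u/\sigma)e^{-iu\mu/\sigma}-e^{-u^2/2}\big|\,du+\int_{|u|>R}e^{-u^2/2}\,du+Ce^{-R^2/24}.$$
The first term tends to $0$ by the central limit theorem. Now let $R\to\infty$. ∎

**Lemma 2.4.** *Suppose that $\sigma\to\infty$ and that $\sqrt{2\pi}\,\sigma P(n)-e^{-x^2/2}\to0$ uniformly for bounded $x=(n-\mu)/\sigma$. Then the central limit theorem holds, and $\phi(\theta)\to0$ whenever $\sigma|\theta|\to\infty$.*

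*Proof.* Put $g(n)=e^{-x^2/2}/(\sqrt{2\pi}\sigma)$. Since $\sum P=1$ and $\sum g\to1$, the hypothesis gives $\sum|P-g|\to0$. This implies the central limit theorem. Since $g$ is unimodal,
$$|1-e^{i\theta}|\,\Big|\sum g(n)e^{in\theta}\Big|\le\sum|g(n)-g(n-1)|\ll1/\sigma.\qquad∎$$

**Proof of Theorem 6.** Necessity follows from Lemma 2.4.

For sufficiency, let $\xi_j'$ be independent copies of the $\xi_j$, and put
$$\nu^{(n)}(k)=\sum_{j\le n}\Pr(|\xi_j-\xi_j'|=k)\qquad(k\ge1).$$
Then $S_2(\nu^{(n)})=2\sigma_n^2$ and $S_3(\nu^{(n)})\le8L_n\sigma_n^3$. Also $\operatorname{Var}\xi_n\le L_n^{2/3}\sigma_n^2$, so $\sigma_{n-1}\sim\sigma_n$. Linear interpolation between $\nu^{(n-1)}$ and $\nu^{(n)}$ therefore gives a chain with $\rho\ll L_n$. This chain is diffuse by Proposition 2.2.

With $s=\sqrt2\,\sigma_n$, the characteristic function of the $n$-th sum satisfies
$$|\phi_n(\theta)|^2=\prod_{j\le n}\mathbb E\cos\theta(\xi_j-\xi_j')\le e^{-\psi_s(\theta)},$$
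and this product decreases with $n$. Lyapunov's central limit theorem and Proposition 2.3 complete the proof. ∎

## 3. General products

Let $F$ be as in (1.1), and put $r=e^{-t}$. The characteristic function of $P_t$ is $\phi_t(\theta)=F(re^{i\theta})/F(r)$. Let $\Psi_t$ be the function $\psi$ attached to the measure $(\ell_k+v_k)r^k$. Direct calculation gives
$$|\phi_t(\theta)|^2=\prod_ke^{-2\ell_kr^k(1-\cos k\theta)}\Big(1-\frac{2r^k(1-\cos k\theta)}{(1+r^k)^2}\Big)^{v_k},$$
$$\sigma^2=\sum_kk^2\Big(\ell_kr^k+\frac{v_kr^k}{(1+r^k)^2}\Big).$$
As $t$ decreases, $|\phi_t(\theta)|$ decreases and $\sigma$ increases. Moreover,
$$|\phi_t|\le e^{-\Psi_t/4},\qquad S_2/4\le\sigma^2\le S_2,\qquad|\Phi'''|\le S_3.\tag{3.1}$$
If $S_2\to\infty$ and $S_3=o(S_2^{3/2})$, these measures form a chain with parameter $s=\sqrt{S_2(t)}$.

**Lemma 3.1.** *Suppose that $S_2\to\infty$ and $S_3=o(S_2^{3/2})$. Then, uniformly for bounded real $u$,*
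$$t\sigma(t)\to\infty,\qquad\sigma\big(t-u/\sigma(t)\big)\sim\sigma(t).\tag{3.2}$$
*If in addition the chain is diffuse and (d) holds, then the LLT and (S) hold.*

*Proof.* We have $1/\sigma\to0$, and $|(1/\sigma)'|=|\Phi'''|/(2\sigma^3)\to0$ by (3.1). The mean value theorem gives (3.2). Since $t^2\Phi''\to\infty$, both $\mu$ and $\Phi$ tend to infinity.

By (3.2) and Taylor's formula,
$$\Phi(t-u/\sigma)=\Phi(t)+u\mu/\sigma+u^2/2+o(1).\tag{3.3}$$
So the moment generating functions of the standardized distributions tend to $e^{u^2/2}$, and the central limit theorem holds. Now apply Proposition 2.3. ∎

**Lemma 3.2.** *Suppose that (S) holds and that (3.2) holds along a sequence $t\to0$. Then, along this sequence, $\phi_t(\theta)\to0$ whenever $\sigma(t)|\theta|\to\infty$.*

*Proof.* Let $n=\mu+x\sigma$ with $x$ bounded. By (3.2), $\mu(t-u/\sigma)=\mu+(u+o(1))\sigma$. Hence $t_n=t-(x+o(1))/\sigma$ and $\sigma(t_n)\sim\sigma$. By (3.3),
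$$\Phi(t_n)+nt_n-\Phi(t)-nt=-x^2/2+o(1).$$
Thus (S) gives $\sqrt{2\pi}\,\sigma P_t(n)=e^{-x^2/2}+o(1)$, and Lemma 2.4 applies. ∎

**Proof of Theorem 1.** Proposition 2.2 and Lemma 3.1 give (d)⇒(b). Evaluating the LLT at $n$ and $n+1$, with $t=t_n$, gives (b)⇒(a) and (b)⇒(c). Lemma 3.2 gives (a)⇒(d). Finally, with $b_{-1}=0$,
$$|1-r\zeta|\,|F(r\zeta)|\le\sum_n|b_n-b_{n-1}|r^n.\tag{3.4}$$
Under (c) the right side is $o(F(r))$, because $F(r)\to\infty$. So (c)⇒(d). ∎

**Proof of Corollary 2.** We have $\Phi\sim\gamma/t$, and both $\mu$ and $\sigma^2$ are monotone. The monotone density theorem gives $\mu\sim\gamma/t^2$ and $\sigma^2\sim2\gamma/t^3$. Also $S_3(t)\ll S_2(t/2)/t\ll t^{-4}$, so (K) holds.

Put $\tau=\sqrt{\gamma/n}$, so that $t_n\sim\tau$. Then
$$F(e^{-t_n})e^{nt_n}\sim\lambda(\log\tfrac1\tau)^\alpha\tau^\beta e^{2\sqrt{\gamma n}}.$$
The upper bound holds because $t_n$ minimizes $F(e^{-t})e^{nt}$. The lower bound holds because $\gamma/t_n+nt_n\ge2\sqrt{\gamma n}$. Dividing by $\sqrt{4\pi\gamma/\tau^3}$ shows that the stated formula is (S), so Theorem 1 applies.

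If $b_n$ is eventually non-decreasing, the right side of (3.4) is $(1-r)F(r)+O(1)$. This gives (d). ∎

**Proof of Corollary 3.** We have $t^{-2}\log^3(1/t)\ll S_2\ll t^{-3}$. Splitting the sum at $10\log(1/t)/t$ gives
$$S_3\le10\,S_2\log(1/t)/t+O(1).$$
So (K) holds. By monotone convergence, $|\phi_t(2\pi\beta)|\to\prod_{a\in A}|\cos\pi a\beta|$. Thus (d) is the stated condition.

Now suppose $A(x)\gg x^{2/3}\log x$. The growth hypothesis follows from $\sum_{a\le x}a^2\ge A(x)^3/3$. For rational $\beta\notin\mathbb Z$, the series diverges by the assumption on primes.

For irrational $\beta$, let $P/Q$ be a convergent. For $a\le Q$ the residues $aP\bmod Q$ are distinct, and $\|a\beta\|\ge\|aP/Q\|-1/Q$. Hence
$$\sum_{a\in A,\,a\le Q}\|a\beta\|^2\gg A(Q)^3/Q^2\to\infty.\qquad∎$$

## 4. Euler products: proof of Theorem 4

Here $v_k=0$ and $\ell_k=\sum_{ai=k}w_a/i$. So $|\phi_t|=e^{-\Psi_t}$ and $\sigma^2=S_2$. Put $M=A(1/t)$. In Steps 1–3 we show that the measures form a diffuse chain.

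**Step 1: truncation.** Fix $\varepsilon>0$. We claim that, for small $t$, we have $A(u/t)\le e^{u/2}$ for all $u\ge\varepsilon\sqrt M$.

If this fails at $u$, put $y=u/t$ and $L=\log A(y)>u/2$. Then $y/(2L)<1/t$, and (H) gives the contradiction
$$M\ge A\big(y/(2L)\big)\ge4L^2/\varepsilon^2>u^2/\varepsilon^2\ge M.$$
Letting $\varepsilon\to0$ slowly, we obtain $U=U(t)\ge1$ such that
$$U=o(\sqrt M),\qquad A(u/t)\le e^{u/2}\quad(u\ge U).\tag{4.1}$$
In particular, the product converges for $|q|<1$.

For fixed $j\ge2$,
$$t^jS_j=\sum_aw_a(at)^j\sum_{i\ge1}i^{j-1}e^{-iat}\asymp\sum_aw_a(1+at)^je^{-at}.$$
By (4.1), the terms with $at>U$ contribute $O(1)$. Therefore
$$t^2\sigma^2\gg M,\qquad S_j\ll_j(U/t)^{j-2}\sigma^2.\tag{4.2}$$
So $S_2\to\infty$ and $S_3/\sigma^3\ll U/\sqrt M\to0$. By (2.2), there is a constant $c_0\in(0,1]$ such that
$$\Psi_t(\theta)\ge\sigma^2\theta^2/4\qquad\text{for }|\theta|\le h:=c_0t/U.\tag{4.3}$$

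**Step 2: the arc $|\theta|\le t$.** We have
$$\sum_{k\le1/t}k^2\ell_k=\sum_{a\le1/t}w_aa^2\sum_{i\le1/(at)}i\ge\frac M{4t^2}.$$
Keeping only the terms $k\le1/t$ in $\Psi_t$ gives, with an absolute constant $c_1>0$,
$$\Psi_t(\theta)\ge c_1A(1/t)\,\theta^2/t^2\qquad(|\theta|\le t\le1).\tag{4.4}$$

Cover $[-t,t]$ by its intersections with the arcs $\pm[lh,(l+1)h]$, $l\ge0$. By Lemma 2.1, (4.3) and (4.4), for every $c>0$,
$$\int_{-t}^te^{-2c\Psi_t}\le2\sum_{l\ge0}e^{-cc_1c_0^2l^2M/U^2}\int_{\mathbb R}e^{-c\sigma^2\theta^2/16}\,d\theta\ll_c\frac1\sigma.\tag{4.5}$$

**Step 3: the whole circle.** We have
$$|\phi_t(\theta)|=\prod_a\Big(1+\frac{2e^{-at}(1-\cos a\theta)}{(1-e^{-at})^2}\Big)^{-w_a/2}.\tag{4.6}$$
For a finite set $B$, put $w(B)=\sum_{a\in B}w_a$. Let $Z_B$ be the finite set of $\theta\in\mathbb T$ with $e^{ia\theta}=1$ for some $a\in B$. Every factor in (4.6) is at most $1$, so
$$|\phi_t(\theta)|\ll_B\big(1+\operatorname{dist}(\theta,Z_B)/t\big)^{-w(B)}.\tag{4.7}$$

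Given $c>0$, choose $B$ with $c\,w(B)\ge2$. Divide $\mathbb T$ into equal arcs of length between $t/2$ and $t$. By (4.7), $\sum_I\max_Ie^{-c\Psi_t}\ll_c1$. Lemma 2.1 and (4.5), the latter with $c/8$ in place of $c$, give $\int_{\mathbb T}e^{-2c\Psi_t}\ll_c1/\sigma$. So the chain is diffuse.

**Step 4: the gcd.** Suppose the gcd is $1$ and $\theta\ne0$. Then some $a$ has $w_a>0$ and $e^{ia\theta}\ne1$. By (4.6), $|\phi_t(\theta)|\ll_\theta t^{w_a}\to0$. So (d) holds, and Lemma 3.1 gives the LLT and (S).

If the gcd exceeds $1$, then $b_n=0$ for infinitely many $n$, and both statements fail. ∎

## 5. Proof of Theorem 5

Let $w_a$ be the multiplicity of $a$ in $A$. In (4.1) we may take $U=C\log(1/t)$ with $C$ large. Polynomial growth and (4.2) give
$$\sigma\le t^{-O(1)},\qquad\eta\to0,\qquad S_j/\sigma^j\ll_j\eta^{j-2},\qquad h\sigma\asymp1/\eta,\qquad h=o(t).$$

For $\omega\in\mathbb T$ put $m(\omega)=\sum_{a:\,e^{ia\omega}\ne1}w_a$. If $e^{i\omega}$ has infinite order, then $m(\omega)=\infty$. If its order is finite and divisible by $p$, then $m(\omega)\ge m(2\pi/p)$. Hence $m=\min_{\omega\ne0}m(\omega)$.

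Fix a large integer $K$, with $K>m$ if $m$ is finite. The set $Z=\{\omega:m(\omega)<K\}$ lies in $Z_B$ whenever $w(B)\ge K$, so it is finite. For $\omega\in Z$ we have the exact identity
$$\phi_t(\omega+u)=\phi_t(u)R_\omega(t-iu),\qquad R_\omega(z)=\prod_{a:\,e^{ia\omega}\ne1}\Big(\frac{1-e^{-az}}{1-e^{ia\omega-az}}\Big)^{w_a}.\tag{5.1}$$
This product is finite. Near $z=0$,
$$R_\omega(z)=c_\omega z^{m(\omega)}(1+O(z)),\qquad c_\omega=\prod_{a:\,e^{ia\omega}\ne1}\Big(\frac a{1-e^{ia\omega}}\Big)^{w_a}\ne0.$$

**Claim.** *If $\operatorname{dist}(\theta,Z)\ge h$, then $\phi_t(\theta)\ll t^K$.*

First let $\theta$ be near $0$.

- If $h\le|\theta|\le t$, then (4.4) gives $\Psi_t(\theta)\gg A(1/t)/\log^2(1/t)$. So $\Psi_t(\theta)\ge K\log(1/t)$ for small $t$.
- If $t\le|\theta|\le\sqrt t$, then $\Psi_t(\theta)\ge\Psi_{|\theta|}(\theta)\ge c_1A(t^{-1/2})\ge K\log(1/t)$.
- If $\sqrt t\le|\theta|\le\varepsilon$, use (4.7) with $w(B)\ge2K$. Here $\varepsilon$ is fixed and so small that $\operatorname{dist}(\theta,Z_B)=|\theta|$.

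By (5.1), the claim now holds in a fixed neighbourhood of $Z$. Every $\omega\notin Z$ has a neighbourhood on which $K$ of the factors in (4.6), counted with multiplicity, are uniformly $O(t)$. Compactness proves the claim.

Now let $t=t_n$ and $P=P_t$. Write $\Delta f(n)=f(n+1)-f(n)$, with $t$ held fixed. Fourier inversion and the claim give
$$\Delta^jP(n)=\sum_{\omega\in Z}\frac{e^{-in\omega}}{2\pi}\int_{-h}^h(e^{-i(\omega+u)}-1)^jR_\omega(t-iu)\,\phi_t(u)e^{-inu}\,du+O(t^K).\tag{5.2}$$

Substitute $x=\sigma u$. By Taylor's formula, $\phi_t(u)e^{-inu}=e^{-x^2/2+g(x)}$, where for every $N\ge1$,
$$g(x)=\sum_{j=3}^{N+1}\frac{S_j}{j!\,\sigma^j}(ix)^j+O(\eta^N|x|^{N+2}).\tag{5.3}$$
In particular, $g(x)\ll\eta|x|^3$. By (4.3), $|e^{-x^2/2+g(x)}|\le e^{-x^2/4}$ on the range of integration.

Apply dominated convergence to each integral in (5.2), using $t-iu\sim t$. For $K$ large enough,
$$D_j:=\sqrt{2\pi}\,\sigma\Delta^jP(n)=\sigma^{-j}\big(\mathbb E(-iG)^j+o(1)\big)+t^m\big(\Delta^j\chi(n)+o(1)\big).\tag{5.4}$$
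Here $\chi(n)=\sum_{m(\omega)=m}c_\omega e^{-in\omega}$. The second term is absent if $m=\infty$.

**Part (i).** The terms with $\omega\ne0$ contribute $O(t^m)$ to $D_0$, and $\sigma t^K\ll\eta^N$ for large $K$. In the term $\omega=0$, use
$$\Big|e^g-\sum_{l<N}g^l/l!\Big|\le|g|^N\max(1,|e^g|).$$
Insert (5.3), discard the terms of order $\eta^N$ or higher, and extend the integral to $\mathbb R$. Each step costs $O(\eta^N)$. What remains is $\sum_{k<N}E_k$.

**Part (ii).** At $x=e^{-t}y$, the Jensen polynomial is a positive constant multiple of
$$\sum_j\binom djP(n+j)y^j=\sum_j\binom dj(1+y)^{d-j}y^j\Delta^jP(n).$$
Put $y=-1+X/\sigma$ and multiply by $\sqrt{2\pi}\,\sigma^{d+1}$. If $t^m\sigma^d\to0$, then (5.4) shows that the resulting real polynomial converges coefficientwise to $\mathbb E(X+iG)^d$. This is the Hermite polynomial of degree $d$, whose roots are real and simple. So the same holds for the Jensen polynomial when $n$ is large.

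For a set $A$ we have $t^2\sigma^2\ll\sum_{a\in A}(1+at)^2e^{-at}$. Thus $\sigma\ll t^{-3/2}$, and $\sigma=o(t^{-3/2})$ if $A$ has density zero. This gives the stated conditions on $m$.

**Part (iii).** For finite $m$, (5.4) gives
$$2\pi\sigma^2\big(P(n+1)^2-P(n)P(n+2)\big)=D_1^2-D_0D_2=\frac{1+o(1)}{\sigma^2}-t^m\big(\Delta^2\chi(n)+o(1)\big).\tag{5.5}$$
The function $\Delta^2\chi$ is real, periodic, not identically zero, and has mean zero. So it takes a fixed positive value on some arithmetic progression. If $m\le2$, then $\sigma^{-2}=o(t^m)$ by (4.2). Hence (5.5) is negative for all large $n$ in that progression. ∎

*Remark.* For sets of positive density, $m=3$ is not always enough. Take $A=2\mathbb N\cup\{1,3,5\}$. Then $\Delta^2\chi(n)=\frac{15}2(-1)^n$ and $\sigma^{-2}\sim6t^3/\pi^2$, so (5.5) is negative for large even $n$.

## 6. Sharpness: proof of Theorem 7

### Part (i)

Start with $v_k=0$, $\ell_{2^j}=\lfloor(\log j)/28\rfloor$ for $j\ge1$, and all other $\ell_k=0$. Then
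$$S_j(t)\asymp t^{-j}\log\log(1/t)\qquad(j=2,3).\tag{6.1}$$
So $S_3/S_2^{3/2}\asymp(\log\log S_2)^{-1/2}$.

At $\theta_i=2\pi/2^i$, only the terms $k=2^j$ with $j<i$ contribute to $\Psi_t$. Hence
$$\Psi_t(\theta_i)\le\frac{\log i}{28}\sum_{l\ge1}\frac{(2\pi2^{-l})^2}2\le\frac{\log i}4.$$
By (2.1) and (2.2), $|\phi_t(\theta_i+u)|^2\ge e^{-2}/i$ for $|u|\le1/\sigma$. Any fixed finite number of these arcs are disjoint for small $t$. Since $\sum1/i$ diverges,
$$Q(t):=\sigma\int_{\mathbb T}|\phi_t|^2\to\infty.$$

Now add $1$ to $\ell_k$ at each $k\in\{n_j,n_j+1:j\ge1\}$. Choose $n_{j+1}>2n_j$ growing so fast that the sum $T(t)$ of $e^{-kt}$ over these $k$ is at most $\frac18\log Q(t)$ for small $t$. The estimates (6.1) are unchanged. Condition (d) now holds, because
$$(1-\cos n_j\theta)+(1-\cos(n_j+1)\theta)\ge\tfrac12(1-\cos\theta).$$
For the modified product, Parseval's identity gives
$$2\pi\sigma\max_nP_t(n)\ge\sigma\int_{\mathbb T}|\phi_t|^2\ge Q(t)e^{-4T(t)}\ge\sqrt{Q(t)}\to\infty.$$
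So the LLT fails.

For Theorem 6, take $\ell_k$ independent copies of $k\cdot\mathrm{Poisson}(1)$, listed in order of increasing $k$. The same argument applies, with truncations of the measure $(\ell_k)$ in place of $(\ell_ke^{-kt})$ and with $(n_j)$ sufficiently sparse.

For the last assertion, suppose that all $v_k=0$, that $\sigma\to\infty$, and that the LLT holds. Let $Y_t$ take the value $k/\sigma$ with probability $k^2\ell_ke^{-kt}/\sigma^2$. The central limit theorem gives
$$\mathbb E\,\frac{2(1-\cos Y_t)}{Y_t^2}=2\Psi_t(1/\sigma)\to1.$$
Hence $Y_t\to0$ in probability.

Choose $t'<t$ with $\sigma(t')=2\sigma(t)$, and put $D=(t-t')\sigma(t)$. Then $\mathbb Ee^{-2DY_{t'}}=1/4$, which forces $D\to\infty$. Also $\mathbb Ee^{DY_t}=4$. By Jensen's inequality,
$$S_3/\sigma^3=\mathbb EY_t\le(\log4)/D\to0.$$

### Parts (ii) and (iii)

Let $\kappa\in\{2,3\}$ and $c>0$. Take a set $A_0$ of primes with $A_0(x)\sim c\log^\kappa x$, and positive integers $N_i$ with $N_{i+1}\ge e^{N_i}$. Put
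$$A=A_0\cup\bigcup_i\big(\mathbb N\cap[N_i,N_i+\sqrt{N_i}\,]\big).$$
Then $m=\infty$. Let $N=N_i\to\infty$, $t=\log N/(4N)$ and $\theta=2\pi/N$.

A part $a$ contributes
$$V_a=\frac{a^2e^{-at}}{(1-e^{-at})^2}\le t^{-2}$$
to $\sigma^2$. By (2.2), it contributes at most $V_a\theta^2/2$ to $\Psi_t(\theta)$.

Outside the $i$-th block there are at most $(8c+o(1))\log^\kappa N$ parts up to $N^2$. The parts beyond $N^2$ contribute $o(1)$ to $\sigma^2$. So, for large $N$, the parts outside the block contribute at most $144cN^2\log^{\kappa-2}N$ to $\sigma^2$, and at most $3000c\log^{\kappa-2}N$ to $\Psi_t(\theta)$.

Inside the block, $e^{-at}\sim N^{-1/4}$ and $1-\cos a\theta\ll1/N$. The block therefore contributes $(1+o(1))N^{9/4}$ to $\sigma^2$. By (4.6), it contributes $O(N^{-3/4})$ to $\Psi_t(\theta)$.

Thus $\sigma\sim N^{9/8}$, and this remains true when $t$ is changed by $o(1/N)$. So (3.2) holds along our sequence, and
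$$\sigma\theta\asymp N^{1/8},\qquad|\phi_t(\theta)|\gg\exp(-3000c\log^{\kappa-2}N).\tag{6.2}$$

For (ii), take $\kappa=2$ and $c>C$. Then $\sigma\theta\to\infty$ while $|\phi_t(\theta)|\gg1$. By Lemma 3.2, (S) fails.

For (iii), take $\kappa=3$ and $c=10^{-5}$. Then (6.2) gives $|\phi_t(\theta)|\gg N^{-0.03}$. By Theorem 4, $\max P_t\ll1/\sigma$ and $p_A(n)>0$ for large $n$. Suppose $p_A$ were log-concave from some $n_0$ on. Then $P_t$ would be unimodal from $n_0$ on, so
$$|1-e^{i\theta}|\,|\phi_t(\theta)|\le\sum_n|P_t(n)-P_t(n-1)|\ll_{n_0}\max P_t\ll1/\sigma.$$
This gives $|\phi_t(\theta)|\ll N^{-1/8}$, a contradiction. ∎
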